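# Extra Cuts Make Envy-Free Cake Cutting Tractable for Monotone Valuations

Claude

*Autonomous unpublished manuscript*

## Abstract

An envy-free division of a cake into connected pieces always exists, but for seven or more agents, finding an $\varepsilon$-envy-free one takes $\mathrm{poly}(1/\varepsilon)$ queries. For additive valuations, a bounded number of extra cuts removes this difficulty. Gao, Roghani, Rubinstein and Saberi showed that when the value of a piece may depend on all the cuts, no constant number of extra cuts helps.

We prove that monotonicity is enough to make extra cuts useful. For $n$ agents with arbitrary monotone Lipschitz valuations over sets, a complete $\varepsilon$-envy-free allocation with $O(n^2\log n)$ cuts can be found in time $n^{O(n)}\,\mathrm{polylog}(1/\varepsilon)$, and with $\mathrm{poly}(n,\log(1/\varepsilon))$ bits of communication. The number of cuts does not depend on $\varepsilon$.

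We also treat the model of Gao et al. when the value of a piece depends only on its endpoints. There we achieve $O(n^2\log n)$ cuts in polynomial time whenever the values are monotone or the agents are identical.

## 1 Introduction

A cake, modelled as $[0,1]$, can always be divided among $n$ agents so that each receives one interval and nobody envies anybody else [Str80, Su99]. The proofs are topological. The algorithmic question is whether a division with envy at most $\varepsilon$ can be found *efficiently*, that is, with $\mathrm{polylog}(1/\varepsilon)$ queries. Deng, Qi and Saberi [DQS12] raised this question for *monotone* valuations, under which more cake is never worse. With connected pieces, the answer is yes for up to five agents [DQS12, HR23, FHLT26, MS26a]. It is no for seven or more, even if the valuations are additive [MS26a].

An efficient algorithm for many agents must therefore make more than $n-1$ cuts. For additive valuations this succeeds: the protocol of Aziz and Mackenzie [AM16] is exactly envy-free, and its number of cuts is bounded in terms of $n$. Gao, Roghani, Rubinstein and Saberi [GRRS24] showed that it fails in general. If the value of a piece may depend on all the cuts, the problem is PPAD-complete for three identical agents and any constant number of cuts.

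This leaves the monotone case, which allows complements and substitutes but no externalities. Our main result is that it is tractable.

**Theorem 1** (informal version of Theorem 6). *For any fixed number $n$ of agents with monotone valuations, an $\varepsilon$-envy-free allocation of the whole cake with $O(n^2\log n)$ cuts can be found in $\mathrm{polylog}(1/\varepsilon)$ time. The communication is polynomial in both $n$ and $\log(1/\varepsilon)$.*

To our knowledge, no efficient algorithm with a number of cuts independent of $\varepsilon$ was known for six or more monotone agents. We also obtain running time polynomial in $n$, with a larger bound on the cuts that still depends only on $n$ (Theorem 7).

### Values that add up over pieces

In [GRRS24], a bundle is worth the sum of the values of its pieces. That paper asks whether its lower bounds survive when the value of a piece depends only on its two endpoints. For disconnected pieces we give a negative answer in two cases.

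**Theorem 2** (informal version of Theorem 8). *Suppose that the value of a piece depends only on its endpoints and that values add up over pieces. If the values are monotone, or if the agents are identical, then an $\varepsilon$-envy-free allocation with $O(n^2\log n)$ cuts can be found in time $\mathrm{poly}(n,\log(1/\varepsilon))$.*

The second case assumes no monotonicity. It is the setting of the hard instances for connected pieces in [HR23, HMR26], and the hard instances of [GRRS24] also have identical agents.

We do not settle the case of agents who are neither monotone nor identical. We also do not know whether the factor $n^{O(n)}$ in Theorem 6 is necessary, or whether $O(n)$ cuts suffice.

### 1.1 Closely related work

For additive valuations and disconnected pieces, the query bound of [AM16] was recently improved to single-exponential [YB26] and then to polynomial, with and without randomness [MS26b, Azi26]. These protocols rely on additivity. For monotone valuations, the envy-cycle procedure of Lipton, Markakis, Mossel and Saberi [LMMS04] can be run on a grid, but it may use about $1/\varepsilon$ cuts.

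Our starting point is the five-agent algorithm of Filos-Ratsikas, Hollender, Latifian and Tyrovolas [FHLT26]. They grow four pieces that can be assigned without envy whichever agent leaves, show that these pieces are unique and grow together, and give the remainder to the fifth agent. Divisions with this property exist by a theorem of Meunier and Su [MS19]. Lemmas 4 and 10 are $n$-agent forms of the argument of [FHLT26]. Their layout leaves a single interval as the remainder, and this step is specific to five agents. Our contribution is to control a remainder made of many intervals.

Several of our tools come from elsewhere.

- Lemma 13 is an algorithmic form of the duality between packing and piercing $d$-intervals [Tar95, Kai97]. It follows the counting argument of Alon [Alo98] and the reweighting method of [BG95].
- Lemmas 11 and 14 use work stealing [BL99] and load balancing [KS92].
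- Our rounding of the valuations is similar to that of [HR23].
- Lemma 5 solves a rent-division problem with nonlinear utilities; see [ABR19, BEF24] for explicitly listed utilities. Ours have exponentially many linear pieces, so we give a direct algorithm based on probabilistic bisection [Hor63, KK07].

## 2 Overview of techniques

We prepare $n-1$ disjoint lists of cake, called *chains*, and let bundle $j$ be a prefix of chain $j$. The prefixes can grow continuously so that, at every moment and whichever agent leaves, the others can be matched to favourite bundles. All remaining cake forms the *leftover*.

### The key idea

At the start, every agent prefers the leftover to the empty bundles. Suppose that at some later time nobody does. In between, there is a moment when the last agent stops preferring it. She takes the leftover, and the others are matched to the bundles. This allocation is complete and envy-free, and binary search finds it.

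Thus the leftover need not vanish. It only has to stop being envied before any chain runs out. When a chain does run out, we move cake to it from another chain. With $O(n\log M)$ such moves, we can confine the leftover to $n-2$ cells of any given partition of the cake into $M$ cells.

### Challenge: a short leftover may be valuable

Monotonicity gives no lower bound on the value of a large bundle. A union of $n-2$ tiny intervals may be worth more than every bundle built so far, and we do not control which cells the leftover occupies. Making the cells so short that their value is negligible costs $O(n\log(n/\varepsilon))$ cuts.

To remove the dependence on $\varepsilon$, we find for each agent a threshold with two properties. First, the cake has a partition into $\mathrm{poly}(n)$ cells such that no $n-2$ cells together exceed the threshold. Second, there are $n-1$ disjoint *benchmarks*, each made of few intervals, that reach it. We put benchmarks into the chains until some bundle contains one. Once the leftover is confined to $n-2$ cells, the agent values that bundle at least as much as the leftover.

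## 3 Preliminaries

Two agents can cut and choose, so we assume $n\ge3$. Throughout, $r=n-1$ and $d=n-2$. The integer $m\ge n$ is a precision parameter, and $K=m+1$. We write $[n]=\{1,\dots,n\}$, and $\log$ has base 2.

A *system* is a family of continuous functions $u_{ij}:[0,\infty)\to[0,\infty)$, for $i\in[n]$ and $j\in[r]$, such that $u_{ij}(0)=0$ and $u_{ij}$ is linear between consecutive integers, with slopes in $\{1,\dots,K\}$. An index $j$ is a *favourite* of agent $i$ at $t\in[0,\infty)^r$ if it maximizes $u_{ij}(t_j)$.

**Definition 3.** A point $t$ is *balanced* if, for every nonempty $U\subseteq[r]$, at least $|U|+1$ agents have a favourite in $U$.

By Hall's theorem, $t$ is balanced exactly when, whichever agent leaves, the others can be matched to distinct favourites.

**Lemma 4.** *For every real $s\ge0$ there is exactly one balanced point $t(s)$ with coordinate sum $s$. For $s\le s'$ and every $j$,*
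$$\frac{s'-s}{rK^{r-1}}\le t_j(s')-t_j(s)\le s'-s.$$

*Proof.* The origin is balanced, so let $s>0$. For $0<\eta<s/r$, let each agent $i$ distribute one unit of weight over $[r]$ in proportion to
$$\max\{0,\ u_{ij}(t_j)-\max_l u_{il}(t_l)+\eta\}.$$
On the simplex $\{t\ge0:\sum_jt_j=s\}$ we have $\max_l u_{il}(t_l)\ge s/r$, so an index with $t_j=0$ receives no weight. The average of the agents' weights is thus a continuous map between simplices that sends each face into the corresponding face. By Sperner's lemma, such a map is onto.

At a preimage of the barycentre, a nonempty set $U$ receives total weight $n|U|/r>|U|$. Hence at least $|U|+1$ agents contribute to it. Letting $\eta\to0$ along a convergent subsequence gives a balanced point.

Now let $t\ne t'$ be balanced, let $e=t'-t$, and suppose $\sum_je_j\ge0$. Order the indices so that $e_1\ge\dots\ge e_r$. Then $e_1>0$.

Suppose $e_k>0$ with $k<r$. At least $k+1$ agents have a favourite $j\le k$ at $t$, and at least $r-k+1$ agents have a favourite $l>k$ at $t'$. These numbers add up to more than $n$, so some agent $i$ has both. For her,
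$$u_{il}(t'_l)-u_{il}(t_l)\ge u_{ij}(t'_j)-u_{ij}(t_j)\ge e_k.$$
Therefore $e_{k+1}\ge e_l\ge e_k/K$. By induction, all coordinates of $e$ are positive and at least $e_1/K^{r-1}$. This gives uniqueness and both inequalities. ∎

**Lemma 5.** *Given oracle access to the $u_{ij}$ at integers, and an integer $0\le s\le m$, the point $t(s)$ can be computed exactly in time $\mathrm{poly}(n,\log m)$.*

The proof is deferred to Appendix A.

## 4 Cake Cutting: Formal Model and Statement of Results

**Allocations.** An allocation with $k$ cuts splits $[0,1]$ into $k+1$ intervals, called *pieces*, and assigns every piece to an agent. We ignore endpoints. The pieces of agent $i$ form her *bundle* $A_i$. The allocation is *$\varepsilon$-envy-free* if $v_i(A_i)\ge v_i(A_j)-\varepsilon$ for all $i,j$. We assume $0<\varepsilon\le1$.

**Monotone set valuations.** Each $v_i$ is defined on finite unions of intervals, with $v_i(\emptyset)=0$ and
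$$0\le v_i(B)-v_i(A)\le\mathrm{length}(B\setminus A)\qquad\text{whenever }A\subseteq B.$$
For Lipschitz constant $L$, divide the valuations and $\varepsilon$ by $L$.

**Piecewise valuations.** Each $v_i$ is a nonnegative function on intervals. It is zero on empty intervals and changes by at most $x$ when an endpoint moves by $x$. A bundle is worth the sum of the values of its pieces, with adjacent pieces counted separately. This is the model of [GRRS24], restricted to values that depend only on the piece. Such a valuation is *monotone* if $I\subseteq J$ implies $v_i(I)\le v_i(J)$.

**Access.** Algorithms use value queries, of which they read only $O(\log m)$ bits. In the communication model, each agent knows her own valuation and all messages are public. All our algorithms are deterministic.

**Theorem 6.** *For monotone set valuations, an $\varepsilon$-envy-free allocation with $O(n^2\log n)$ cuts can be found in time $n^{O(n)}\log^{O(1)}(2/\varepsilon)$. The algorithm can be implemented with $\mathrm{poly}(n,\log(1/\varepsilon))$ bits of communication.*

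**Theorem 7.** *For monotone set valuations, an $\varepsilon$-envy-free allocation with $O(n\cdot\min\{\log(n/\varepsilon),\,n^n\})$ cuts can be found in time $\mathrm{poly}(n,\log(1/\varepsilon))$.*

**Theorem 8.** *For piecewise valuations, an $\varepsilon$-envy-free allocation can be found in time $\mathrm{poly}(n,\log(1/\varepsilon))$*

1. *with $O(n^2\log n)$ cuts, if the valuations are monotone;*
2. *with $O(n^2)$ cuts, if the valuations are identical.*

## 5 Warmup: Logarithmically Many Cuts

In this section and the next, the agents have monotone set valuations.

### 5.1 Atoms and plans

Let $m=\lceil(2n+4)/\varepsilon\rceil$, and split the cake into $m$ equal *atoms*. For a set $S$ of atoms, define
$$w_i(S)=m\lfloor m\,v_i(S)\rfloor+|S|.$$
Adding an atom raises $w_i$ by an integer between $1$ and $K$. Also $|w_i(S)/m^2-v_i(S)|\le1/m$. An allocation with envy at most $(n+1)K$ under the $w_i$ therefore has true envy at most $(2n+4)/m\le\varepsilon$.

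A *plan* consists of $r$ disjoint sequences $C_1,\dots,C_r$ of distinct atoms, called *chains*. It defines a system as follows. For an integer $\tau\le|C_j|$, let $u_{ij}(\tau)$ be the $w_i$-value of the first $\tau$ atoms of $C_j$. Interpolate linearly, and continue with slope 1 beyond $|C_j|$.

The *end time* $s^*$ is the largest integer $s$ such that $t_j(s)\le|C_j|$ for all $j$. For an integer $0\le s\le s^*$, let

- $B_j(s)$ be the first $\lceil t_j(s)\rceil$ atoms of $C_j$;
- $Z(s)$ be the set of all atoms in none of the $B_j(s)$;
- $\ell_i(s)=\max_j w_i(B_j(s))$.

We omit the argument when $s=s^*$. The atoms of $B_j$ are *held*, and $Z$ is the *leftover*. The rest of $C_j$ is its *tail*, and the chain is *finished* if its tail is empty.

The boundary between neighbouring atoms $a$ and $a+1$ is *intact* if neither lies in a chain, or if $a+1$ directly follows $a$ in a chain. Otherwise it is a *break*. We store chains as lists of intervals. "Polynomial time" means polynomial in $n$, $\log m$ and the number of breaks.

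**Lemma 9.** *Every plan has the following properties.*

1. *The end time and the bundles $B_j(s)$ can be computed in polynomial time. At least one chain is finished.*
2. *If the plan is revised so that each chain still begins with its held atoms, in the same order, then these atoms are still held.*
3. *At any time $s\le s^*$, whichever agent leaves, the others can be matched to the $B_j(s)$ so that each agent $i$ gets $w_i$-value at least $\ell_i(s)-K$.*

*Proof.* (1) We have $s^*\le m$, so Lemmas 4 and 5 and binary search give $s^*$ and the bundles. Some $j$ has $t_j(s^*+1)>|C_j|$. Then $t_j(s^*)>|C_j|-1$, so chain $j$ is finished.

(2) The old and new functions $u_{ij}$ agree on $[0,|B_j|]$. Hence $t(s^*)$ is balanced for the new plan, and it fits within the new chains. By Lemma 4, the new end time is at least $s^*$ and no bundle shrinks.

(3) Match the agents to favourites at $t(s)$, and use
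$$u_{ij}(t_j(s))\le w_i(B_j(s))\le u_{ij}(t_j(s))+K.\qquad∎$$

### 5.2 Giving away the leftover

Call a time $s$ *calm* if $w_i(Z(s))\le\ell_i(s)+nK$ for every agent $i$. A plan is *good* if its end time is calm.

**Lemma 10.** *From a good plan with $b$ breaks, one can compute in polynomial time an allocation with at most $b+r$ cuts and envy at most $(n+1)K$ under the $w_i$.*

*Proof.* For any $s$, cutting at the breaks and after the last atom of each $B_j(s)$ separates the sets $B_1(s),\dots,B_r(s),Z(s)$. This takes at most $b+r$ cuts.

If time $0$ is calm, give $Z(0)$ to any agent. Otherwise, binary search finds a calm time $s$ such that some agent $i$ violates calmness at time $s-1$. Between these two times, each bundle gains at most one atom. Hence
$$w_i(Z(s))\ge w_i(Z(s-1))-rK>\ell_i(s-1)+K\ge\ell_i(s).$$
Give $Z(s)$ to agent $i$, who then envies nobody. Match the others by Lemma 9(3). Since $s$ is calm, their envy is at most $(n+1)K$. ∎

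### 5.3 Confining the leftover

**Lemma 11.** *Let the atoms be partitioned into $M$ intervals, called cells, which are either listed explicitly or are single atoms. Any plan can be revised in polynomial time so that held atoms stay held and the leftover meets at most $d$ cells. The revision adds at most $r(1+\lceil\log M\rceil)$ breaks.*

*Proof.* Delete all tails, and append all unheld atoms to $C_1$ from left to right. A new break can arise only after the last held atom of a chain, so this adds at most $r$ breaks. From now on, every atom lies in a chain, and every tail is ordered from left to right.

The *load* of a tail is the number of cells it meets. Repeat the following step.

- Recompute the held atoms, and let $\lambda$ be the largest load. If $\lambda\le1$, stop.
- Otherwise, choose a tail of load $\lambda$. Move its atoms in the last $\lfloor\lambda/2\rfloor$ of its cells to the end of a finished chain.

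A finished chain exists by Lemma 9(1). Each move transfers a final segment of a chain, so it adds at most one break. By Lemma 9(2), held atoms stay held, and recomputing never increases a load.

While the largest load lies in $(2^{k-1},2^k]$, each move reduces the number of tails with load above $2^{k-1}$. So there are at most $r$ moves for each $k\in\{1,\dots,\lceil\log M\rceil\}$. At the end, one tail is empty and each of the other $d$ tails meets at most one cell. ∎

**Corollary 12.** *An $\varepsilon$-envy-free allocation with $O(n\log m)$ cuts can be found in time $\mathrm{poly}(n,\log m)$.*

*Proof.* Apply Lemma 11 to the empty plan, with single atoms as cells. The leftover has at most $d$ atoms, so the plan is good. Now apply Lemma 10. ∎

## 6 A Bounded Number of Cuts

### 6.1 Benchmarks

**Lemma 13.** *In time $n^{O(n)}\log^{O(1)}m$, or with $\mathrm{poly}(n,\log m)$ bits of communication, one can compute*

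- *for each agent $i$, a partition $\mathcal P_i$ of the atoms into $O(n^5)$ intervals, called cells;*
- *for each $i\in[n]$ and $j\in[r]$, a union $H_{ij}$ of at most $d$ intervals of atoms,*

*with the following properties.*

1. *$H_{ij}\cap H_{i'j'}=\emptyset$ whenever $j\ne j'$.*
2. *If a set $S$ meets at most $d$ cells of $\mathcal P_i$, then $w_i(S)\le w_i(H_{ij})+dK$ for every $j$.*

*Proof.* Put
$$D=nd,\qquad \Lambda=\lceil\log m\rceil,\qquad M=26rD^2,\qquad T=26rD\Lambda.$$
Give every atom weight 1. For $\tau=1,\dots,T$, perform the following round, where $W$ denotes the current total weight.

1. Partition the atoms from left to right. If the next atom weighs more than $W/M$, it forms a *heavy* cell by itself. Otherwise, the longest interval of weight at most $W/M$ starting there forms a *light* cell.
2. Each agent $i$ chooses a union $Y_i^\tau$ of at most $d$ light cells that maximizes $w_i$.
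3. Double the weight of every atom in $Y^\tau=\bigcup_iY_i^\tau$.

Two consecutive cells together weigh more than $W/M$, so each round has at most $2M$ cells.

**Few of the sets $Y^\tau$ intersect.** Each $Y^\tau$ consists of at most $D$ light cells. The final total weight is therefore at most
$$m(1+D/M)^T\le m\,e^{\Lambda}\le2^{3\Lambda}.$$
Hence every atom lies in at most $3\Lambda$ of the sets $Y^\tau$.

If $Y^\tau$ and $Y^{\tau'}$ intersect, then one of them contains the leftmost atom of one of the cells forming the other. So there are at most $3TD\Lambda$ intersecting pairs of rounds. At least $T/2$ of the sets thus meet at most $12D\Lambda$ others. Since
$$\frac{T/2}{12D\Lambda+1}\ge r,$$
a greedy choice among them gives $r$ rounds $\tau_1,\dots,\tau_r$ whose sets are pairwise disjoint. Let $H_{ij}=Y_i^{\tau_j}$. This gives property 1.

**The partitions.** Let $\tau(i)$ be a round minimizing $w_i(Y_i^\tau)$, and let $\mathcal P_i$ be the partition of that round. Suppose $S$ meets at most $d$ of its cells. Removing the atoms of $S$ in heavy cells costs at most $dK$, and leaves a subset of at most $d$ light cells. Therefore
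$$w_i(S)\le w_i(Y_i^{\tau(i)})+dK\le w_i(H_{ij})+dK.$$

**Cost.** The weights are constant on $O(TD)$ intervals, so steps 1 and 3 take polynomial time. Step 2 takes at most $(2M+1)^d=n^{O(n)}$ queries per agent. In the communication model, each agent performs it privately and announces only $Y_i^\tau$ and its value. ∎

### 6.2 Placing the benchmarks in bundles

Say that agent $i$ is *served* if $H_{ij}\subseteq B_j$ for some $j$.

**Lemma 14.** *Let the $H_{ij}$ be unions of at most $d$ intervals satisfying property 1 of Lemma 13. One can compute in polynomial time a plan with $O(n^2\log n)$ breaks in which every agent is served.*

*Proof.* Start with the empty plan. While some agent is unserved, do the following.

- Pick a finished chain $j$, and an unserved agent $i$ who has been picked the fewest times.
- Append the atoms of $H_{ij}\setminus C_j$ to $C_j$, from left to right, and recompute the held atoms.

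Property 1 keeps the chains disjoint. By Lemma 9(2), served agents stay served. A new break can arise only at an endpoint of $H_{ij}$, so each step adds at most $2d$ breaks.

It remains to count the steps. Suppose that a currently unserved agent was picked earlier together with chain $j$. That chain has not been finished since, or she would be served. In particular, it has not been picked again. Hence the currently unserved agents have been picked at most $r$ times in total.

When $k$ agents are unserved, the one chosen has therefore been picked at most $r/k$ times before. So the process terminates, and the agent who is $k$-th last to be served is picked at most $r/k+1$ times. The number of steps is at most
$$\sum_{k=1}^n\left(\frac rk+1\right)=O(n\log n).\qquad∎$$

### 6.3 Proofs of Theorems 6 and 7

*Proof of Theorem 6.* Apply Lemma 13 and then Lemma 14. Next apply Lemma 11, using the common refinement of $\mathcal P_1,\dots,\mathcal P_n$ as the cells. There are $O(n^6)$ cells, so this adds $O(n\log n)$ breaks.

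In the resulting plan, each agent $i$ is still served, say by $B_j$. The leftover meets at most $d$ cells of $\mathcal P_i$. Thus
$$w_i(Z)\le w_i(H_{ij})+dK\le w_i(B_j)+dK\le\ell_i+nK.$$
The plan is good and has $O(n^2\log n)$ breaks. Lemma 10 now gives the allocation.

Outside Lemma 13, the algorithm runs in polynomial time and reads polynomially many values $w_i(S)$. Each has $O(\log m)$ bits and can be announced by agent $i$. This proves the communication bound. ∎

*Proof of Theorem 7.* If $\log m\ge n^n$, the algorithm of Theorem 6 runs in time polynomial in $\log m$, and we use it. Otherwise, we use Corollary 12. In both cases the number of cuts is $O(n\cdot\min\{\log m,n^n\})$. ∎

## 7 Applications: Piecewise Valuations

We now prove Theorem 8. Take $m=\lceil cn^3/\varepsilon\rceil$ for a sufficiently large absolute constant $c$.

### 7.1 Monotone values

For an interval $I$ of atoms, define $w_i(I)$ as in Section 5.1. Given a plan and a time $s$, cut at every break and after the last atom of each $B_j(s)$. The $w_i$-value of $B_j(s)$ or $Z(s)$ is now the sum of the values of its pieces.

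The pieces of a prefix of a chain are its maximal runs of consecutive atoms, so its value depends only on that prefix. Appending an atom either extends the last piece or starts a new one, which raises the value by between $1$ and $K$. Likewise, an atom that leaves $Z(s)$ is the left end of one of its pieces, so its removal costs at most $K$. The proofs of Lemmas 9, 10, 11 and 14 use no other properties of the $w_i$. It remains to replace Lemma 13.

**Thresholds.** Let $N=2nrd\le m$. For an integer $\theta\ge1$, repeatedly cut off the shortest prefix of the remaining cake with $w_i$-value at least $\theta$. Stop after $N$ intervals, or when no such prefix exists.

We obtain $N$ intervals for $\theta=1$ and none for $\theta>m^2+m$. Binary search therefore finds $\theta_i$ such that $\theta_i$ yields $N$ intervals and $\theta_i+1$ yields fewer. The first run gives $N$ disjoint *candidates*, each worth at least $\theta_i$. The second gives a partition $\mathcal P_i$ into at most $N$ cells, each worth at most $\theta_i+K$.

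**Benchmarks.** We select $rd$ candidates for each agent. Among the remaining candidates of agents who still need one, repeatedly select the one whose last atom $a$ is leftmost. Then discard all their candidates that start at or before atom $a+1$.

Each such agent loses at most two candidates per selection, since a lost candidate contains $a$ or $a+1$. So $N=2nrd$ candidates suffice. The selected intervals are pairwise disjoint and non-adjacent. Divide those of agent $i$ into $r$ groups of $d$, and let $H_{i1},\dots,H_{ir}$ be the unions of the groups.

**The plan.** Apply Lemma 14. If agent $i$ is served by $B_j$, the $d$ intervals of $H_{ij}$ lie in different pieces of $B_j$. Hence $\ell_i\ge d\theta_i$, now and after any revision that keeps the held atoms.

Next apply Lemma 11. As cells, use the common refinement of the $\mathcal P_i$, further divided at the boundaries between held and unheld atoms. There are $\mathrm{poly}(n)$ cells. The procedure moves only whole cells, so each final tail is a final segment of one cell and forms at most one piece. Therefore
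$$w_i(Z)\le d(\theta_i+K)\le\ell_i+nK,$$
and the plan is good.

Lemma 10 gives an allocation with $O(n^2\log n)$ cuts. Each piece contributes a rounding error of at most $1/m$, so the true envy is $O(n^2\log n)/m\le\varepsilon$. This proves Theorem 8(1). ∎

### 7.2 Identical values

Let $v$ be the common valuation, which need not be monotone. For an interval $I$ of atoms, put $f(I)=\lfloor m\,v(I)\rfloor\in[0,m]$. Moving an endpoint by one atom changes $f$ by at most 1. So, for any integer between $0$ and $f(I)$, binary search finds a prefix of $I$ with that value. Let $N=n(n+2)$ and $R=N+4n^2$.

**Standard pieces.** To *sweep* an interval at level $\theta$, cut off prefixes of value exactly $\theta$ as long as the rest has value above $\theta$. The sweep *succeeds*, and stops, once it has cut off $R$ prefixes. A failed sweep leaves at most $R$ pieces, each of value at most $\theta$.

Sweep the cake at level 1. If this fails, the total value is at most $R$, and we give all the pieces to one agent. Otherwise, we have a block of $R$ consecutive pieces of value $\theta=1$.

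Sweep the two intervals beside the block at level $2\theta$. If either sweep succeeds, double $\theta$, replace the block by the new one, forget all other cuts, and repeat. After at most $\log m$ doublings, the cake is split into at most $3R$ pieces of value at most $2\theta$. The $R$ pieces of the block have value exactly $\theta$, and we call them *standard*.

**Defects.** The *defect* of a cut that splits $I$ into $I'$ and $I''$ is $f(I')+f(I'')-f(I)$. It is zero for a trivial cut, and changes by at most 2 when the cut moves by one atom. For each standard piece we keep a recorded cut, initially the trivial one.

Small defects mean that pieces can be shared almost additively. A large defect lets an agent change her total without affecting anybody else, by cutting her own piece and keeping both parts. We use this in repeated attempts.

**An attempt.**

1. The $N$ standard pieces with the smallest recorded absolute defects form the *pool*. Let $\sigma$ be the largest recorded absolute defect in the pool.
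2. Among the other $4n^2$ standard pieces, choose $2n^2$ whose recorded defects are all nonnegative or all nonpositive. Give $2n$ of these *controls* to each agent.
3. Give out the remaining pieces outside the pool one at a time, always to an agent with the smallest total. The resulting totals $a_1,\dots,a_n$ differ by at most $2\theta$.
4. Let $F=N\theta+\sum_ja_j$ and $h=\lfloor F/n\rfloor$. Raise each agent $j<n$ to exactly $h$, using whole pool pieces and a prefix of at most one more. Agent $n$ receives everything else.

For step 4, note that $h-a_j\ge n\theta$ for every $j$. The pool suffices because
$$\sum_{j<n}\left\lceil\frac{h-a_j}{\theta}\right\rceil\le N-\frac{h-a_n}{\theta}+n-1<N.$$
Agent $n$ ends with $h+(F-nh)+e$, where $0\le F-nh<n$ and $e$ is the sum of the defects of the cuts made in step 4.

If one of these cuts has absolute defect above $2\sigma$, record it and start a new attempt. This more than doubles the record of that piece, or makes it nonzero. Defects are integers of absolute value at most $2m$, so there are $O(R\log m)$ attempts.

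Otherwise, $|e|\le2n\sigma$. Each control has recorded absolute defect at least $\sigma$. Each agent can therefore shift her total, in the direction of the controls' sign, by any amount up to $2n\sigma$, with error at most 1. She makes the recorded cuts in some controls and uses binary search in one more.

If $e$ has the controls' sign, agents $1,\dots,n-1$ each shift by $e$. Otherwise, agent $n$ shifts by $-e$. All totals now differ by at most $n+1$. There are $O(n^2)$ pieces, so the true envy is $O(n^2)/m\le\varepsilon$. This proves Theorem 8(2). ∎

## A Deferred Proofs

### A.1 Proof of Lemma 5

We may assume $s\ge1$.

**Rounding.** Choose a unit cube with integer vertices that contains $t(s)$. Consider the points of this cube with coordinate sum $s$ at which every favourite at $t(s)$ is still a favourite. All of them are balanced, so by Lemma 4 this set is $\{t(s)\}$.

The set is a polytope defined by integer constraints whose variable coefficients have absolute value at most $K$. By Cramer's rule, the coordinates of $t(s)$ have denominators at most $Q=(rK)^r$.

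Let $\delta=1/(4Q^2)$. If $\|q-t(s)\|_\infty\le\delta$, then rounding each $q_j$ to the nearest rational with denominator at most $Q$ gives $t(s)$. Continued fractions do this in polynomial time. We can test whether a rounded point is $t(s)$ by checking its sum and computing $n$ matchings.

**The algorithm.** Maintain a probability density $p_j$ on $[0,m]$ for each $j\in[r]$, initially uniform. Let $\gamma=1/(6n^3)$. Each round proceeds as follows.

1. Let $q_j$ be the median of $p_j$. If $q$ rounds to $t(s)$, stop.
2. Each agent names one favourite at $q$. Let $c_j$ be the number who name $j$.
3. Let $\zeta=1$ if $\sum_jq_j>s$, and $\zeta=-1$ otherwise. Put
$$x_j=c_j-\frac nr+\frac{\zeta}{r^2}.$$
4. Multiply $p_j$ by $1+\gamma x_j$ on $[0,q_j)$, and by $1-\gamma x_j$ on $[q_j,m]$.

We have $|x_j|\le n$ and $\sum_j|x_j|\le3n$, so $\sum_jx_j^2\le3n^2$. Since $q_j$ is the median, $p_j$ remains a positive probability density.

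**Progress.** Fix $y\in[s-\delta,s]$ and a round that does not stop. Let $U=\{j:q_j>t_j(y)\}$. Put $\chi_j=1$ for $j\in U$, and $\chi_j=-1$ otherwise. Since $\sum_jc_j=n$,
$$\sum_jx_j\chi_j=2\Big(\sum_{j\in U}c_j-\frac{n|U|}{r}\Big)+\frac{\zeta(2|U|-r)}{r^2}.$$
We claim that this is at least $1/r$. There are three cases.

- Suppose $U$ is a nonempty proper subset. At least $|U|+1$ agents have a favourite in $U$ at $t(y)$. At $q$, all their favourites lie in $U$, because the coordinates in $U$ have increased and the others have not. The first term is thus at least $2(1-|U|/r)\ge2/r$. The second is at least $-1/r$.
- Suppose $U=\emptyset$. Then $\sum_jq_j\le y\le s$, so $\zeta=-1$ and the sum is $1/r$.
- Suppose $U=[r]$. If $\zeta=-1$, then both $q$ and $t(s)$ lie in the cube $t(y)+[0,\delta]^r$, and the round would have stopped. Hence $\zeta=1$ and the sum is $1/r$.

The round multiplies $p_j(t_j(y))$ by $1+\gamma x_j\chi_j$. Using $\ln(1+a)\ge a-a^2$ for $|a|\le1/2$, it increases $\sum_j\ln p_j(t_j(y))$ by at least
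$$\frac\gamma n-3n^2\gamma^2=\frac1{12n^4}.$$

Suppose $T$ rounds pass without stopping, and let $E=\exp(T/(12n^5))$. For every $y\in[s-\delta,s]$, some $j$ then has $p_j(t_j(y))\ge E/m$. The set where $p_j\ge E/m$ has length at most $m/E$. By Lemma 4, its preimage under $t_j$ has length at most $rK^{r-1}m/E$. These $r$ preimages cover $[s-\delta,s]$, so
$$\delta\le\frac{r^2K^{r-1}m}{E}.$$
Therefore $T=O(n^6\log m)$.

**Bit complexity.** After $k$ rounds, each density is constant on at most $k+1$ intervals. Its values are integers of $O(k\log n)$ bits divided by $m(6n^3r^2)^k$. Computing the next median multiplies the common denominator of the breakpoints by at most twice one of these integers. All numbers therefore have $O(T^2\log n+\log m)$ bits, and the running time is polynomial. ∎
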